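\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\prob}{\mathbb P}
\newcommand{\db}{\bar\partial_h}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fv}{\mathfrak v}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Polynomial lifting of flat bands]{Polynomial lifting of flat bands by disordered tunneling potentials in twisted bilayer graphene}
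\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the chiral Bistritzer--MacDonald Hamiltonian with random tunneling potentials. Becker, Oltman and Vogel excluded a flat band at a given small twisting angle $h$ by an exponentially small lower bound on the least singular value of the tunneling operator. We prove a bound that is polynomial in $h$ and in the disorder strength $\delta$. It scales like $\delta$ at the half-periods of the dual lattice and like $\delta^{3/2}$ in general, and both exponents are optimal for our class of potentials. We deduce that a single complex random potential almost surely removes all magic angles at once. We also obtain a polynomial bound for disorder that keeps every symmetry of the model.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
When two sheets of graphene are twisted by one of the so-called magic angles, the bands near zero energy become flat and interactions between electrons dominate. Real samples deviate from the ideal model, and this article asks by how much a small random change of the interlayer tunneling moves a flat band.

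We work in the chiral limit \cite{TKV19} of the Bistritzer--MacDonald model \cite{BM11}. Put $\omega=e^{2\pi i/3}$, $\Gamma=4\pi i(\omega\Z\oplus\omega^2\Z)$ and $X=\C/\Gamma$. The dual lattice is $\Gamma^*=3^{-1/2}(\omega\Z\oplus\omega^2\Z)$. For $h\in\,]0,1]$, which is proportional to the twisting angle, let
\begin{equation}\label{eq:D}
D_h(W)=\db+W,\qquad \db:=2hD_{\bar x}=hD_{x_1}+ihD_{x_2},\qquad
W=\begin{pmatrix}0&W_1\\W_2&0\end{pmatrix}.
\end{equation}
We call any such $W$ with $W_j\in C(X;\C)$ a \emph{tunneling potential}. The operator $D_h(W):H^1(X;\C^2)\to L^2(X;\C^2)$ is Fredholm of index $0$. The clean model corresponds to $W=W_U$, which has the entries $W_1(x)=U(x)$ and $W_2(x)=U(-x)$, where
\begin{equation}\label{eq:sym}
U(x+a_j)=\bar\omega U(x),\quad U(\omega x)=\omega U(x),\quad \overline{U(\bar x)}=U(x),\qquad a_j=\tfrac43\pi i\omega^j .
\end{equation}
Write $t_1(P)=\min_{\|u\|=1}\|Pu\|$ for the smallest singular value. The lowest non-negative eigenvalue of the Bloch Hamiltonian
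\[
\begin{pmatrix}0&D_h(W)+hk\\ D_h(W)^*+h\bar k&0\end{pmatrix},\qquad k\in\C,
\]
is $E_1(k)=t_1(D_h(W)+hk)$, and $h$ is \emph{magic} if $E_1\equiv0$. Whether or not $h$ is magic, the standard clean model has at least $1/(Ch)$ bands within $Ce^{-1/(Ch)}$ of zero when $h$ is small \cite{BEWZ22}.

Becker, Oltman and Vogel \cite{BOV24} added a polynomially small random tunneling potential. Their main theorem bounds $t_1(D_h(W)-z)$ from below with high probability, but by a quantity smaller than $\exp(-h^{-1}(\log h)^2/C)$. This excludes an exactly flat band. It leaves open whether the disorder moves the band out of the exponentially small window where it already lies.

We show that it does. In the model of \cite{BOV24}, $t_1(D_h(W)-z)$ exceeds a power of $h$ with high probability. This is a special case of our main result, Theorem \ref{thm1}, which is a Wegner-type estimate valid for all $h\in\,]0,1]$ and for arbitrarily weak disorder.

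\section{Main results}
\subsection{Random tunneling potentials}
Fix two non-negative selfadjoint elliptic second order differential operators $\widetilde P_1,\widetilde P_2$ on $X$ with smooth coefficients. Let $(\psi^j_n)_n$ be orthonormal bases with $h^2\widetilde P_j\psi^j_n=\mu_{n,j}^2\psi_n^j$, $\mu_{n,j}\ge0$. Put
\[
Q_{(n,1)}=\begin{pmatrix}0&\psi^1_n\\0&0\end{pmatrix},\qquad
Q_{(n,2)}=\begin{pmatrix}0&0\\-\psi^2_n&0\end{pmatrix},\qquad
I(h,L)=\{(n,j):\mu_{n,j}\le L\}.
\]
The random coefficients take values in $\K=\R$ or $\K=\C$, and $\beta:=\dim_\R\K$.

\begin{definition}\label{def}
A random continuous matrix potential $W$ has \emph{strength $\delta$ in the direction $Q$} if $W=W'+\zeta Q$, where the conditional law of $\zeta\in\K$ given the random potential $W'$ has a density bounded by some $\rho(W')$, and $\mathbb E\rho(W')\le\delta^{-\beta}$.
\end{definition}

For example, let the $\gamma_\nu$ be independent with densities bounded by $1$. Then $W_0+\delta\sum\gamma_\nu Q_\nu$ has strength $\delta$ in each direction $Q_\nu$, for any deterministic $W_0$.

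The model of \cite{BOV24} is a second example. There $U$ is smooth and satisfies \eqref{eq:sym}, and
\begin{equation}\label{eq:BOV}
W=W_U+\delta_0\sum_{\nu\in I(h,L)}\gamma_\nu Q_\nu,\qquad \delta_0=\tau_0h^{2\kappa_1+2}/C_0,\quad 0<\tau_0\le\sqrt h .
\end{equation}
The real or complex vector $\gamma$ has a density proportional to $\mathbf 1_{|\gamma|<R}\,e^{\Phi(\gamma)}$, with $|\nabla\Phi|=\mathcal O(h^{-\kappa_4})$ and $\kappa_4\ge0$. For fixed $s>1$ and $\varepsilon\in\,]0,s-1[$, and with $\ell=5/(s-1-\varepsilon)$, the parameters obey
\begin{equation}\label{eq:par}
L\asymp h^{-\ell},\quad h^{-2}L^s/C\le R\le Ch^{-\kappa_3},\quad \kappa_1=1+s\ell+\kappa_3,\quad \kappa_5=\kappa_3+\kappa_4+2+2\ell .
\end{equation}

\subsection{Polynomial bounds on the smallest singular value}
\begin{thm}\label{thm1}
For every $M\ge1$ there are $L_0,C>0$ with the following property. Let $h,\delta\in\,]0,1]$ and $t\in\,]0,1/2]$. Let $W$ be a random tunneling potential of strength $\delta$ in each direction $Q_\nu$, $\nu\in I(h,L_0)$.

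\noindent\textup{(a)} If $2z\in h\Gamma^*$, then
\[
\prob\big(t_1(D_h(W)-z)\le t,\ \|W\|_\infty\le M\big)\le Ch^{-4}\Big(\frac t\delta\Big)^{\beta}\log\frac1t .
\]
\textup{(b)} For every $z\in\C$,
\[
\prob\big(t_1(D_h(W)-z)\le t,\ \|W\|_{C^1}\le M,\ \|W\|_{L^2}\ge M^{-1}\big)\le Ch^{-6}\Big(\frac{t^{2/3}}{h^2\delta}\Big)^{\beta}\log\frac1t .
\]
\end{thm}

\begin{cor}\label{cor1}
Let $W$ be as in \eqref{eq:BOV}, \eqref{eq:par} with $U\not\equiv0$. For small $h$, all $z\in\C$ and all $t\in\,]0,1/2]$,
\[
\prob\big(t_1(D_h(W)-z)\le t\big)\le Ch^{-6}\Big(\frac{t^{2/3}}{\tau_0h^{2\kappa_1+\kappa_5+4}}\Big)^\beta\log\frac1t .
\]
In particular, suppose that $\tau_0$ is bounded below by a power of $h$. Then for every $K$ there is a $K'$ such that $\|(D_h(W)-z)^{-1}\|\le h^{-K'}$ with probability at least $1-h^K$.
\end{cor}

We compare this with earlier work. When $\tau_0$ is a power of $h$, \cite[Theorem 2.2]{BOV24} applies only to thresholds below $\exp(-h^{-1}(\log h)^2/C)$, and its tail exponent is of order $h/(\log h)^2$. Here the threshold is polynomial and the exponent does not depend on $h$. Moreover, the frequency cutoff $L_0$ is a constant and the perturbation need not be small.

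The proof in \cite{BOV24} belongs to the line of work begun by Hager \cite{Ha06} and Sj\"ostrand \cite{Sj09,Sj10}; see \cite{Be26} for a recent version on quantized tori. It estimates a determinant, that is, a product of many small singular values, and the exponential loss arises at that point. Polynomial bounds are well known when every entry of a matrix carries independent noise \cite{SST06,EJ23}. They can fail for multiplicative noise, as a shifted Jordan block with a small random diagonal shows. The Wegner estimates for twisted bilayer graphene in \cite{BOV23} use sign conditions, which tunneling potentials do not satisfy.

The difference between (a) and (b) comes from the antilinear symmetry \eqref{eq:G} below, which is also the basis of \cite{BOV24}. It exchanges $z$ and $-z$, so it relates $D_h(W)-z$ to its own adjoint only when $2z\in h\Gamma^*$. General $z$ needs a separate argument, and the worst case is indeed different.

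\begin{prop}\label{prop:sharp}
There are a smooth tunneling potential $W_0\not\equiv0$, a constant $c_0>0$ and a sequence of $h\to0$ such that, with $\eta=e^{-c_0/h}$,
\[
t_1(D_h(W_0+Q)-1)\le Ch^{-4}\eta^{3/2}\quad\text{for all tunneling potentials $Q$ with }\|Q\|_\infty\le\eta .
\]
\end{prop}

Take $Q=\delta\sum_{I(h,L_0)}\gamma_\nu Q_\nu$ with bounded $\gamma_\nu$. Then $\|Q\|_\infty\le C\delta h^{-3}$ by \eqref{eq:modes} below. Choosing $\delta=h^3\eta/C$, we see that $t^{2/3}$ in (b) cannot be replaced by a higher power of $t$, whatever the power of $h$. The same holds for $t$ in (a): since $D_h(W_U)$ has a kernel \cite{BEWZ22}, we have $t_1(D_h(W_U+Q))\le\|Q\|_\infty$. The potential $W_0$ does not have the symmetries \eqref{eq:sym}, and we do not claim that our powers of $h$ are optimal.

\subsection{Absence of all magic angles}
In \eqref{eq:BOV} the law of the disorder depends on $h$. For complex coefficients, the tail in Theorem \ref{thm1}(a) is small enough to treat all angles with one sample. Put $e_k(x)=e^{i\operatorname{Re}(x\bar k)}$ for $k\in\Gamma^*$.

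\begin{thm}\label{thm2}
Let $\varsigma:[0,\infty[\,\to\,]0,1]$ be non-increasing with $\sum_{k\in\Gamma^*}\varsigma(|k|)<\infty$. Let $\gamma_{k,j}$ be i.i.d.\ integrable complex random variables with a bounded density on $\C$. Given a tunneling potential $W_0$, put
\[
W_j=W_{0,j}+\sum_{k\in\Gamma^*}\varsigma(|k|)\gamma_{k,j}e_k,\qquad j=1,2 .
\]
Let $\varepsilon>0$. Almost surely there is a (random) $C<\infty$ such that
\[
t_1(D_h(W))\ge C^{-1}\big(h^2\varsigma(C/h)\big)^{2+\varepsilon}\qquad\text{for all }h\in\,]0,1].
\]
In particular, almost surely no $h\in\,]0,1]$ is magic.
\end{thm}

If $\varsigma$ decays like a power, the bound is polynomial in $h$. For $\varsigma(r)=\delta e^{-r}$ the disorder is real analytic and the bound is $e^{-C/h}$. This is the exponential order of the upper bound of \cite{BEWZ22} for the clean model.

\subsection{Disorder preserving the symmetries}
The perturbations above break the symmetries \eqref{eq:sym}. A polynomial bound does not depend on this. Let $(\psi_n)$ be an orthonormal basis of the real Hilbert space of all $U\in L^2(X)$ satisfying \eqref{eq:sym}, with $-h^2\Delta\psi_n=\mu_n^2\psi_n$, $\mu_n\ge0$.

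\begin{thm}\label{thm3}
For every $M\ge1$ there are $L_0,C>0$ with the following property. Let $h,\delta\in\,]0,1]$ and $t\in\,]0,1/2]$. Let $U$ be a random continuous function satisfying \eqref{eq:sym}, such that $W_U$ has strength $\delta$, with $\K=\R$, in each direction $W_{\psi_n}$, $\mu_n\le L_0$. Outside an event of probability at most $Ch^{-12}\delta^{-1}t\log(1/t)$, the bound $\|U\|_\infty\le M$ implies
\[
t_1(D_h(W_U)-z)\ge C^{-1}h^2t^2\dist(z,h\Gamma^*)\qquad\text{for all }z\in\C .
\]
\end{thm}

The distance factor is needed because $h\Gamma^*$ is always in the spectrum of $D_h(W_U)$.

\subsection{Outline of the paper}
We measure how strongly the small singular values and their singular vectors react to the random coefficients. Section \ref{s:gr} shows that a strong reaction is unlikely. Sections \ref{s:prod} and \ref{s:lift} show that a very small singular value forces a strong reaction, which proves Theorem \ref{thm1}. Section \ref{s:lift} also contains the proofs of Corollary \ref{cor1}, Theorem \ref{thm2} and Proposition \ref{prop:sharp}. Theorem \ref{thm3} is proved in Section \ref{s:sym}.

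No estimate from \cite{BOV24} is used, but several ideas are borrowed. Testing a potential against products of singular vectors comes from \cite{Sj09,BOV24}. Erd\H os and Hasler \cite{EH12} replaced monotonicity in a Wegner estimate by a lower bound on a sum of squared derivatives. Demmel \cite{De88} controlled the probability of ill-conditioning by the degree of a variety. Multiplying a solution with a zero by a quotient of theta functions is the method of \cite{TKV19,BEWZ22}; we apply it to approximate zeros.

\subsection{Notation and conventions}
We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(X)$, $\|\cdot\|_p$ for $L^p$ norms, and $B(x,r)$ for discs. Constants $c,C>0$ may change from line to line. They may depend on $M$ and $\widetilde P_j$, but never on $h,t,\delta,z$. We fix a radial $\vartheta\in C_c^\infty(B(0,1);[0,1])$ equal to $1$ on $B(0,1/2)$.

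Since $\db e_k=hke_k$, we have $\|\db u\|=\|\db^*u\|=h\|\nabla u\|$. For the same reason $t_1(D_h(W)-z)$ is $h\Gamma^*$-periodic in $z$, so in proving Theorem \ref{thm1} we assume $|z|\le h$.

\section{Grushin problems and the sensitivity of singular values}\label{s:gr}
Fix $t\in\,]0,1/2]$. Let $\cP=\db+\cW-z$ act on $L^2(X;\C^d)$, $d\in\{2,4\}$, and let $\cW$ and $Q$ be continuous matrix potentials. Define
\begin{equation}\label{eq:m}
\|u\|_{\cP}=\|u\|+t^{-1}\|\cP u\|,\qquad
m(\cP,Q)=\sup_{u,v\in H^1\setminus\{0\}}\frac{|(Qu|v)|}{t\,\|u\|_{\cP}\|v\|_{\cP^*}} .
\end{equation}
This is a lower semicontinuous, hence measurable, function of $\cW$. It can be as large as $\|Q\|_\infty/t$. We show that it is much smaller at most points of any line in the direction $Q$.

\subsection{Holomorphic families of matrices}
\begin{lem}\label{lem:curve}
Let $A(\zeta)$ be an $N\times N$ matrix, holomorphic in $|\zeta|<3$, with $\|A(\zeta)\|\le C_0$. Put
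\[
\fv(\zeta)=t\,\big\|(AA^*+t^2)^{-1/2}A'(\zeta)(A^*A+t^2)^{-1/2}\big\|_{\mathrm{HS}} .
\]
Then for all $\lambda>0$, with $C$ depending only on $C_0$,
\[
\int_{\zeta\in\K,\,|\zeta|\le1}\min(\fv,\lambda)^2\,d\zeta\le CN\lambda^{2-\beta}\log\frac1t .
\]
\end{lem}

Geometrically, $\fv$ is the Fubini--Study speed of the graph of $A/t$. Step 1 below is familiar from the theory of Brown measures; see for instance \cite[Section 2]{CKMYZ26}. Step 2 is the Heinz trick for holomorphic curves \cite[Section 4.3]{MS12}.

\begin{proof}
1. Let $H=A^*A+t^2$ and $\Psi=\log\det H$. Then $\partial_\zeta\Psi=\tr(H^{-1}A^*A')$. Since $1-AH^{-1}A^*=t^2(AA^*+t^2)^{-1}$,
\[
\tfrac14\Delta\Psi=\tr\big(H^{-1}A'^*(1-AH^{-1}A^*)A'\big)=\fv^2 .
\]
Put $\mathcal N=N\log(1/t)$, so that $|\Psi|\le C\mathcal N$. Integrating by parts against a fixed cutoff gives
\begin{equation}\label{eq:area}
\int_{B(0,2)}\fv^2\le C\mathcal N .
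\end{equation}
This settles the case $\K=\C$.

2. Let $|\zeta_0|\le1$ and $0<r\le1$. We claim that
\begin{equation}\label{eq:heinz}
\fv(\zeta_0)\ge1/r\quad\Longrightarrow\quad\int_{B(\zeta_0,r)}\fv^2\ge\frac{\pi}{4e^2}.
\end{equation}
By the Cauchy--Binet formula $e^\Psi=|F|^2$, where $F$ is the holomorphic vector of maximal minors of the $2N\times N$ matrix $\binom{A}{t}$. Hence $\fv^2=|F\wedge F'|^2/|F|^4$, and $\log\fv^2+2\Psi$ is subharmonic.

Let $\zeta_1$ maximize $(r-|\zeta-\zeta_0|)\fv(\zeta)$ on $\overline{B(\zeta_0,r)}$, and put $\fv_1=\fv(\zeta_1)$ and $r_1=1/(2\fv_1)$. The maximum is at least $1$, so $r_1\le(r-|\zeta_1-\zeta_0|)/2$. Therefore $B(\zeta_1,r_1)\subset B(\zeta_0,r)$ and $\fv\le2\fv_1$ on $B(\zeta_1,r_1)$. On this disc $2\Delta\Psi\le32\fv_1^2$, so $\log\fv^2+8\fv_1^2|\zeta-\zeta_1|^2$ is subharmonic, and so is its exponential. The mean value inequality gives $\pi r_1^2\fv_1^2\le e^2\int_{B(\zeta_1,r_1)}\fv^2$, which proves \eqref{eq:heinz}.

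3. Let $y\ge1$. By \eqref{eq:area} and \eqref{eq:heinz}, a $2/y$-separated subset of $\{\zeta\in[-1,1]:\fv(\zeta)\ge y\}$ has at most $C\mathcal N$ points. This set therefore has length at most $C\mathcal N/y$. The same bound is trivial for $y<1$. Multiplying by $2y$ and integrating over $0<y<\lambda$ settles the case $\K=\R$.
\end{proof}

\subsection{Grushin problem}
\begin{prop}\label{prop:line}
Let $J=\{\zeta\in\K:\|\cW+\zeta Q\|_\infty\le M\}$. For all $\lambda>0$,
\[
\int_J\min\big(m(\cP+\zeta Q,Q),\lambda\big)^2\,d\zeta\le Ch^{-2}\lambda^{2-\beta}\log\frac1t .
\]
\end{prop}
\begin{proof}
1. We may assume $Q\ne0$ and, after a translation, $0\in J$. Replacing $(Q,\lambda)$ by $(aQ,a\lambda)$ multiplies both sides by $a^{2-\beta}$, so we may also assume $\|Q\|_\infty=2M$. Then $|\zeta|\le1$ on $J$, and $\cW_\zeta=\cW+\zeta Q$ has norm at most $7M$ for complex $|\zeta|<3$. Write $\cP_\zeta=\cP+\zeta Q$.

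2. Let $\Pi$ be the orthogonal projection onto the Fourier modes with $|hk-z|\le14M$, and let $\Pi'=1-\Pi$. The rank of $\Pi$ is $N\le Ch^{-2}$. By a Neumann series, $\Pi'\cP_\zeta\Pi'$ is invertible on the range of $\Pi'$. Its inverse $E=\Pi'E\Pi'$ is holomorphic in $\zeta$, and $\|E\|\le1/(7M)$. Put
\[
E_+=\Pi-E\cW_\zeta\Pi,\qquad E_-=\Pi-\Pi\cW_\zeta E,\qquad A=\Pi\cP_\zeta\Pi-\Pi\cW_\zeta E\cW_\zeta\Pi .
\]
Then $\|E_\pm\|\le2$ and $\|A\|\le28M$. Since $\Pi$ commutes with $\db$, and $E'=-EQE$,
\[
1=E_++E\cP_\zeta=E_-+\cP_\zeta E,\qquad A=E_-\cP_\zeta=\cP_\zeta E_+,\qquad A'=E_-QE_+ .
\]

3. For $u,v\in H^1$ these identities give $\|A\Pi u\|\le2\|\cP_\zeta u\|$, $\|A^*\Pi v\|\le2\|\cP_\zeta^*v\|$ and
\[
(Qu|v)=(A'\Pi u|\Pi v)+(QE\cP_\zeta u|v)+(QE_+u|E^*\cP_\zeta^*v).
\]
View $A$ as an $N\times N$ matrix. The first term on the right has modulus at most
\[
t^{-1}\fv\,(\|A\Pi u\|+t\|u\|)(\|A^*\Pi v\|+t\|v\|)\le4t\,\fv\,\|u\|_{\cP_\zeta}\|v\|_{\cP_\zeta^*}.
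\]
The other two contribute at most $t\|u\|_{\cP_\zeta}\|v\|_{\cP_\zeta^*}$. Hence $m(\cP_\zeta,Q)\le4\fv(\zeta)+1$. We conclude by Lemma \ref{lem:curve} and $\min(1,\lambda)^2\le\lambda^{2-\beta}$.
\end{proof}

For a finite family of directions $(Q_\nu)_{\nu\in I}$ put $\fm(\cP)=\big(\sum_{\nu\in I}m(\cP,Q_\nu)^2\big)^{1/2}$.

\begin{cor}\label{cor:prob}
If $\cW$ is random with strength $\delta$ in each direction $Q_\nu$, $\nu\in I$, then
\[
\prob\big(\fm(\cP)\ge\lambda,\ \|\cW\|_\infty\le M\big)\le C|I|h^{-2}(\delta\lambda)^{-\beta}\log\frac1t,\qquad\lambda>0 .
\]
\end{cor}
\begin{proof}
Let $Y_\nu=\mathbf 1_{\|\cW\|_\infty\le M}\min(m(\cP,Q_\nu),\lambda)^2$. Conditioning as in Definition \ref{def} and applying Proposition \ref{prop:line} gives $\mathbb EY_\nu\le C\delta^{-\beta}h^{-2}\lambda^{2-\beta}\log(1/t)$. On the event in question $\sum Y_\nu\ge\lambda^2$, so Markov's inequality applies.
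\end{proof}

\section{Products of singular vectors}\label{s:prod}
This section is deterministic. Let $W$ be a tunneling potential with $\|W\|_\infty\le M$, let $|z|\le h$, and put
\[
P=D_h(W)-z,\qquad P^\flat=D_h(W)+z .
\]

\subsection{Symmetry and regularity}
For $\C^2$-valued functions let $u\wedge v=u_1v_2-u_2v_1$ and $\cG v=(\bar v_2,-\bar v_1)$, so that $(u|\cG v)=\int u\wedge v$. A traceless matrix $Q$ satisfies $Qu\wedge v+u\wedge Qv=0$. Hence $\db(u\wedge v)=Pu\wedge v+u\wedge P^\flat v$, and
\begin{equation}\label{eq:G}
\int Pu\wedge v=-\int u\wedge P^\flat v,\qquad P^*\cG=-\cG P^\flat,\qquad Q^*\cG=-\cG Q .
\end{equation}
Since $P$ has index $0$, there are unit vectors $e,f\in H^1$ with $Pe=t_1(P)\cG f$ and $P^*\cG f=t_1(P)e$, also when $t_1(P)=0$. Pointwise,
\begin{equation}\label{eq:ef}
|Pe|=t_1(P)|f|,\qquad |P^\flat f|=t_1(P)|e| .
\end{equation}

\begin{lem}\label{lem:reg}
If $t_1(P)\le h$, then $\|e\|_\infty+\|f\|_\infty\le C/h$, and $|f|\ge c$ on some disc $B(x_0,ch)$.
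\end{lem}
\begin{proof}
Suppose that $u$ is bounded and $\|\db u\|_\infty\le C\|u\|_\infty$. By the Cauchy--Pompeiu formula on unit discs, $y\mapsto u(hy)$ is $\frac12$-H\"older with constant $C\|u\|_\infty$. So $|u|\ge\frac12\|u\|_\infty$ on a disc of radius $ch$, and therefore $\|u\|_\infty\le Ch^{-1}\|u\|$.

By \eqref{eq:ef} the pair $u=(e,f)$ satisfies $|\db u|\le C|u|$. It is bounded because $u\in H^1\subset L^4$ gives $\db u\in L^4$. This proves the first claim. Then $\|\db f\|_\infty\le C\|f\|_\infty+C\le C\|f\|_\infty$, because $\|f\|_\infty\ge c$. Taking $u=f$ proves the second claim.
\end{proof}

\subsection{The symmetric product}
Define
\[
S(u,v)=(u_1v_2+u_2v_1,\ u_1v_1,\ u_2v_2).
\]
For a $\C^3$-valued function $S=(a,b_1,b_2)$ write $b=(b_1,b_2)$ and
\[
\cD S=(\db a+2W_2b_1+2W_1b_2,\ \ \db b_1+W_1a,\ \ \db b_2+W_2a).
\]
For $S=S(u,v)$ we have $(u\wedge v)^2=a^2-4b_1b_2$, and so $|u|^2|v|^2\le|a|^2+2|b|^2$. Together with the Leibniz rule this gives
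\begin{equation}\label{eq:leib}
|S(u,v)|\asymp|u||v|,\qquad \cD S(u,v)=S(Pu,v)+S(u,P^\flat v).
\end{equation}
Let $\Pi_j=\mathbf 1_{[0,L_0^2]}(h^2\widetilde P_j)$ and $I=I(h,L_0)$. The part of $S$ that the disorder detects is
\[
[S]=\big(\|\Pi_1\bar b_2\|^2+\|\Pi_2\bar b_1\|^2\big)^{1/2}.
\]
Indeed, $Q_{(n,1)}u\wedge v=\psi^1_nu_2v_2$ and $Q_{(n,2)}u\wedge v=\psi^2_nu_1v_1$. So \eqref{eq:m} and \eqref{eq:G} give
\begin{equation}\label{eq:pair}
[S(u,v)]=\Big(\sum_{\nu\in I}\Big|\int Q_\nu u\wedge v\Big|^2\Big)^{1/2}\le t\,\fm(P)\,\|u\|_P\|v\|_{P^\flat}.
\end{equation}

\begin{lem}\label{lem:obs}
If $L_0$ is large enough in terms of $M$, the following holds for $S\in H^1(X;\C^3)$.

\noindent\textup{(i)} If $|a|\le2|b|$ pointwise, then $\|S\|\le C([S]+\|\cD S\|)$. This condition holds for $S(u,v)$ when $u$ and $v$ are pointwise parallel.

\noindent\textup{(ii)} If $\|W\|_{C^1}\le M$ and $\|W\|\ge1/M$, then $\|S\|+\|\db S\|\le Ch^{-1}([S]+\|\cD S\|)$.
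\end{lem}
\begin{proof}
Let $\varrho=\|b\|+\|\cD S\|$. The constants in this proof do not depend on $L_0$.

1. We show that $\|\db b\|\le C\varrho$. In case (i) this is clear from the definition of $\cD$.

In case (ii), write $r_j=\db b_j+W_ja$ and let $a_0$ be the mean of $a$. We have $\|\db a\|\le C\varrho$, so $\|a-a_0\|\le C\varrho/h$ by Poincar\'e's inequality. Choose $j$ with $\|W_j\|\ge c$, and take the scalar product of
\[
a_0W_j=r_j-\db b_j-W_j(a-a_0)
\]
with $W_j$. Since $|(\db b_j|W_j)|\le Ch\|b\|$, we get $|a_0|\le C\varrho/h$. Thus $\|a\|\le C\varrho/h$. For both values of $j$ it follows that $\|\db(W_ja)\|\le Ch\|a\|+C\|\db a\|\le C\varrho$, and
\[
\|\db b_j\|^2=(\db b_j|r_j)-(b_j|\db^*(W_ja))\le\varrho\|\db b_j\|+C\varrho^2 .
\]
This gives the claim.

2. For $g\in H^1$, the spectral theorem gives $\|(1-\Pi_j)g\|\le CL_0^{-1}(h\|\nabla g\|+\|g\|)$. By Step 1, $\|b\|\le[S]+CL_0^{-1}\varrho$. For $L_0\ge2C$ we obtain $\varrho\le2([S]+\|\cD S\|)$. Both assertions follow from this and the bounds on $a$.
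\end{proof}

From now on $L_0$ is fixed. Weyl's law and Agmon's inequality $\|\psi\|_\infty^2\le C\|\psi\|\|\psi\|_{H^2}$ give
\begin{equation}\label{eq:modes}
|I|\le Ch^{-2},\qquad\|Q_\nu\|_\infty\le Ch^{-1}\quad(\nu\in I).
\end{equation}

\section{Lifting the smallest singular value}\label{s:lift}
\subsection{Half-periods}
\begin{proof}[Proof of Theorem \ref{thm1}(a)]
The estimate is trivial unless $t\le ch$, where $c$ is as small as we wish. Let $2z=hk$ with $k\in\Gamma^*$, and suppose that $t_1(P)\le t$ and $\|W\|_\infty\le M$.

The function $v=e_{-k}e$ satisfies $P^\flat v=e_{-k}Pe$. Let $S=S(e,v)$. By \eqref{eq:leib}, \eqref{eq:pair} and Lemma \ref{lem:reg},
\[
\|S\|\ge c\|e\|_4^2\ge c,\qquad [S]\le4t\,\fm(P),\qquad\|\cD S\|\le Ct/h .
\]
Lemma \ref{lem:obs}(i) now gives $\fm(P)\ge c/t$. Apply Corollary \ref{cor:prob} with $\lambda=c/t$, together with \eqref{eq:modes}.
\end{proof}

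\subsection{General spectral parameter}
For general $z$, the vectors $e$ and $f$ may live in different parts of $X$, and then $S(e,f)$ is small. In that case $e$ nearly vanishes on a disc, and we use this to turn $e$ itself into an approximate solution for $P^\flat$. To reach the exponent $2/3$ we also need the first variation of $e$ to be small on the disc. For this purpose we introduce, for $\lambda>0$ and $\mu\in I$,
\[
\cP_\mu=\begin{pmatrix}P&0\\ \lambda^{-1}Q_\mu&P\end{pmatrix}\quad\text{on }L^2(X;\C^4).
\]
We define $\fm(\cP_\mu)$ using the directions $Q_\nu\oplus Q_\nu$, $\nu\in I$.

\begin{prop}\label{prop:det}
Let $\|W\|_{C^1}\le M$, $\|W\|\ge1/M$, $t_1(P)\le t\le h$ and $\lambda\ge h^{-2}$. If $\fm(P)\le\lambda$ and $\fm(\cP_\mu)\le\lambda$ for all $\mu\in I$, then $t^2\lambda^3\ge c_1h^6$ for a constant $c_1\in\,]0,1]$.
\end{prop}
\begin{proof}
Put $\epsilon=t\lambda/h$. By Lemma \ref{lem:reg} there is a disc $B=B(x_0,r)$, $r=ch$, on which $|f|\ge c$. We take $r/h$ so small that every disc of radius $r$ carries at most a quarter of $\int|e|^2$.

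1. \emph{The function $e$ is small on $B$.} Let $S_0=S(e,f)$. Then $[S_0]\le4t\lambda$ and $\|\cD S_0\|\le Ct/h$. Lemma \ref{lem:obs}(ii) and Ladyzhenskaya's inequality $\|S_0\|_4^2\le C\|S_0\|\|S_0\|_{H^1}$ give
\begin{equation}\label{eq:S0}
\|S_0\|\le C\epsilon,\qquad\|S_0\|_4^2\le C\epsilon^2/h .
\end{equation}
Moreover, $|e|\le C|S_0|$ on $B$.

2. \emph{First variations.} Fix $\mu\in I$. Since $m(P,Q_\mu)\le\lambda$ and $\|e\|_P\le2$,
\[
|(\lambda^{-1}Q_\mu e|v)|\le2(\|tv\|+\|P^*v\|),\qquad v\in H^1 .
\]
By the Hahn--Banach theorem, $(\lambda^{-1}Q_\mu e|v)=(g_0|tv)-(g|P^*v)$ for some $g_0,g$ of norm at most $2$. By ellipticity $g\in H^1$. The same argument applies to $P^*$, $Q_\mu^*$ and $\cG f$. Using \eqref{eq:G}, we obtain $g,g^\flat\in H^1$ with
\begin{equation}\label{eq:g}
\|g\|,\|g^\flat\|\le2,\qquad\|Pg+\lambda^{-1}Q_\mu e\|\le2t,\qquad\|P^\flat g^\flat+\lambda^{-1}Q_\mu f\|\le2t .
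\end{equation}

3. \emph{The function $g$ is small on $B$.} Let $S_1=S(g,f)+S(e,g^\flat)$. Put $\mathbf u=(e,g)$ and $\mathbf v=(\cG g^\flat,\cG f)$. By \eqref{eq:G} and \eqref{eq:g}, $\|\mathbf u\|_{\cP_\mu}\le C$ and $\|\mathbf v\|_{\cP_\mu^*}\le C$. Also
\[
((Q_\nu\oplus Q_\nu)\mathbf u|\mathbf v)=\int\big(Q_\nu e\wedge g^\flat+Q_\nu g\wedge f\big).
\]
Hence $[S_1]\le Ct\,\fm(\cP_\mu)\le Ct\lambda$. Next,
\[
\cD S_1=S(Pg,f)+S(e,P^\flat g^\flat)+S(g,P^\flat f)+S(Pe,g^\flat).
\]
By \eqref{eq:ef}, \eqref{eq:modes}, \eqref{eq:g} and Lemma \ref{lem:reg},
\[
\|\cD S_1\|\le C\lambda^{-1}h^{-1}\|S_0\|+Ct/h\le Cth^{-2}\le Ct\lambda .
\]
Lemma \ref{lem:obs}(ii) gives $\|S_1\|\le C\epsilon$. On $B$ we have $|g|\le C|S(g,f)|\le C|S_1|+C|S_0||g^\flat|$. Therefore, by \eqref{eq:S0},
\begin{equation}\label{eq:eg}
\int_B|e||g|\le C\|S_0\|\|S_1\|+C\|S_0\|_4^2\|g^\flat\|\le C\epsilon^2/h .
\end{equation}

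4. \emph{A multiplier.} Let $\sigma$ be the Weierstrass sigma function of $\Gamma$, let $k=2z/h$, and put
\[
F(x)=e^{-ik\bar x/2+\alpha x}\,\frac{\sigma(x-p)}{\sigma(x)} .
\]
Let $\varpi_1,\varpi_2$ generate $\Gamma$, with quasi-periods $\eta_1,\eta_2$. Then $F$ is $\Gamma$-periodic if $\alpha\varpi_j-p\eta_j=ik\bar\varpi_j/2$ for $j=1,2$. By Legendre's relation this system has a solution $(\alpha,p)$, which is bounded because $|k|\le2$. So $(\db+2z)F=0$ on $X\setminus\{0\}$, and $|F(x)|\asymp\dist_X(x,p)/\dist_X(x,0)$ uniformly.

The smooth function $\phi(x)=(1-\vartheta((x-x_0)/r))F(x-x_0)$ on $X$ therefore satisfies
\[
|\phi|\le C/h,\qquad|(\db+2z)\phi|\le Ch^{-1}\mathbf 1_B,\qquad|\phi|\ge ch\ \text{ outside }B\cup B(x_0+p,r).
\]
Since $P^\flat(\phi e)=\phi Pe+((\db+2z)\phi)e$, we get
\begin{equation}\label{eq:phie}
|P^\flat(\phi e)|\le Ch^{-1}(|Pe|+\mathbf 1_B|e|).
\end{equation}

5. \emph{Conclusion.} Let $S_2=S(e,\phi e)$. By the choice of $r$, $\|S_2\|\ge c\int|\phi||e|^2\ge ch$. By \eqref{eq:leib}, \eqref{eq:phie} and Step 1, $\|\cD S_2\|\le Ch^{-2}(t+\epsilon)\le Ch^{-2}\epsilon$. For each $\mu\in I$, \eqref{eq:G} gives
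\[
\lambda^{-1}\int Q_\mu e\wedge\phi e=\int(Pg+\lambda^{-1}Q_\mu e)\wedge\phi e+\int g\wedge P^\flat(\phi e).
\]
By \eqref{eq:g}, \eqref{eq:eg} and \eqref{eq:phie}, the right side has modulus at most $C(t/h+\epsilon^2/h^2)$. Summing squares over $\mu$ gives $[S_2]\le Ch^{-1}(\epsilon+\lambda\epsilon^2h^{-2})$. Lemma \ref{lem:obs}(i) now yields $h\le C(h^{-2}\epsilon+h^{-3}\lambda\epsilon^2)$, that is,
\[
1\le C\big(h^{-4}t\lambda+h^{-6}t^2\lambda^3\big).
\]
Since $\lambda\ge h^{-2}$, the square of the first term is at most the second. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Define $\lambda$ by $t^2\lambda^3=c_1h^6/2$. If $\lambda<h^{-2}$, then $t\ge ch^6$ and the estimate is trivial. Otherwise $t\le h^6$, and Proposition \ref{prop:det} applies. On the event in question, one of the $|I|+1$ numbers $\fm(P)$, $\fm(\cP_\mu)$ must then exceed $\lambda$.

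The potential of $\cP_\mu$ is $W\oplus W$ plus a deterministic term of norm at most $C$. It has strength $\delta$ in each direction $Q_\nu\oplus Q_\nu$. Corollary \ref{cor:prob}, with $M+C$ in place of $M$, bounds the probability by $Ch^{-6}(\delta\lambda)^{-\beta}\log(1/t)$.
\end{proof}

\subsection{Two applications}
\begin{proof}[Proof of Corollary \ref{cor1}]
1. By \eqref{eq:par}, $\delta_0\le Ch^4L^{-2s}R^{-2}$. Since $H^3\subset C^1$,
\[
\|W-W_U\|_{C^1}\le C\delta_0(L/h)^3R\le ChL^{3-2s}/R\le Ch .
\]
So for a suitable $M$ and small $h$, the conditions on $W$ in Theorem \ref{thm1}(b) hold surely, and $L\ge L_0$.

2. Let $\rho$ be the density of $\gamma$, and let $n\le CL^2h^{-2}$ be the real dimension. Put $r^{-1}=\sup|\nabla\Phi|+n/R\le Ch^{-\kappa_5}$ and $\theta=1+r/R$. If $|\gamma|<R$ and $|y|\le r$, then $(\gamma+y)/\theta$ lies in the ball of radius $R$ and within $2r$ of $\gamma$. Thus $\rho(\gamma)\le e^2\rho((\gamma+y)/\theta)$.

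Write $\gamma=(\gamma',\gamma_\nu)$ and average over $y$ in the $\nu$-th coordinate. This gives
\[
\int\sup_{\gamma_\nu}\rho(\gamma',\gamma_\nu)\,d\gamma'\le Cr^{-\beta}\int\rho(\gamma/\theta)\,d\gamma=Cr^{-\beta}\theta^n\le Cr^{-\beta}.
\]
The left side is the expected supremum of the conditional density of $\gamma_\nu$. So $W$ has strength $c\delta_0h^{\kappa_5}$ in each direction $Q_\nu$, and Theorem \ref{thm1}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The series converge uniformly almost surely. Take $\widetilde P_j=-\Delta$ with the Fourier basis, and fix $M$. Let $h_n=2^{-n}$ and $\varsigma_n=\varsigma(2L_0/h_n)$ for $n\ge0$. For $h\in[h_n/2,h_n]$, Theorem \ref{thm1}(a) applies with $z=0$, $\beta=2$ and $\delta=c\varsigma_n$.

We have $D_{h'}(W)=(h'/h)D_h(W)+(1-h'/h)W$. So if $\|W\|_\infty\le M$ and $t_1(D_h(W))\le t$, then $t_1(D_{h'}(W))\le(2+M)t$ whenever $|h'-h|\le th$. A union bound over a grid of $C/t$ values of $h'$ gives, for small $t$,
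\[
\prob\Big(\min_{h_n/2\le h\le h_n}t_1(D_h(W))\le t,\ \|W\|_\infty\le M\Big)\le Cy_n^{-2}\,t\log\frac1t,\qquad y_n:=h_n^2\varsigma_n\le4^{-n}.
\]
Take $t=\eta y_n^{2+\varepsilon}$ with $\eta$ small. The sum over $n$ is at most $C_\varepsilon\eta\log(1/\eta)$. Also $y_n\ge h^2\varsigma(2L_0/h)$ for $h\le h_n$. Let $\eta\to0$ and then $M\to\infty$.
\end{proof}

\subsection{Optimality of the exponent}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
1. Let $\varphi\in C^\infty(X;\R)$ be non-constant with $\max\varphi=0$. Put $c_0=-2\min\varphi$ and $W_{0,1}=W_{0,2}=1-2D_{\bar x}\varphi$. Take $h=2\sqrt3/(n+\frac12)$ with $n$ a large integer, so that $\dist(2,h\Gamma^*)=h/(2\sqrt3)$. We use that $(\db-w)^{-1}$ has norm at most $C/h$ on $L^\infty$ when $\dist(w,h\Gamma^*)\ge h/4$. The same holds for $\db^{-1}$ on functions of mean zero.

Conjugation by $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ diagonalizes $W_0$ and turns $Q$ into $\left(\begin{smallmatrix}p&q\\q'&-p\end{smallmatrix}\right)$, with entries bounded by $\eta$. Write $p=p_0+\db\xi$, where $p_0$ is the mean of $p$ and $\|\xi\|_\infty\le C\eta/h$. With $u=e^{\varphi/h-\xi}$, the operator $D_h(W_0+Q)-1$ becomes
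\[
T=\begin{pmatrix}u(\db+p_0)u^{-1}&q\\q'&u^{-1}(\db-2-p_0)u\end{pmatrix}.
\]
We have $\eta^{1/2}/2\le|u|\le2$. Integrating over discs of radius $h$ at the extrema of $\varphi$ gives $\|u\|\ge ch$ and $\int|u|^{-2}\ge ch^2/\eta$.

2. Define successively
\[
v=-u^{-1}(\db-2-p_0)^{-1}(q'u^2),\quad y=p_0+\frac{qv}u,\quad y_0=\frac{\int y}{\int|u|^{-2}},\quad\alpha=\db^{-1}\big(y_0|u|^{-2}-y\big).
\]
Then $|y|\le C\eta/h$, $|y_0|\le C\eta^2h^{-3}$ and $|\alpha|\le C\eta h^{-4}$. The vector $(u(1+\alpha),v)$ has norm at least $ch$. Its image under $T$ is
\[
\big(y_0u|u|^{-2}+p_0u\alpha,\ q'u\alpha\big),
\]
which has norm at most $Ch^{-3}\eta^{3/2}$.
\end{proof}

\section{Symmetric disorder}\label{s:sym}
We prove Theorem \ref{thm3}. Let $\|U\|_\infty\le M$, $W=W_U$ and $P=P^\flat=D_h(W)$. We use Section \ref{s:prod} with $\widetilde P_j=-\Delta$, but we now form $\fm(P)$ with the $\mathcal O(h^{-2})$ directions $W_{\psi_n}$, $\mu_n\le L_0$.

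\subsection{Protected states}
The facts in this subsection come from \cite{TKV19,BEWZ22}; see also \cite{BHZ23}. We include short proofs. Let $\Lambda=\Gamma/3$, and let $\chi$ be the character of $\Lambda$ with $\chi(a_j)=\omega$ for all $j$. A function $g$ has \emph{type} $(l,l')\in(\Z/3\Z)^2$ if
\[
g(x+a)=\chi(a)^lg(x)\quad(a\in\Lambda),\qquad g(\omega x)=\omega^{l'}g(x).
\]
Types add under multiplication. The functions $g(-x)$, $\bar g$ and $\db g$ have types $(-l,l')$, $(-l,-l')$ and $(l,l'+1)$. The potential $U$ has type $(-1,1)$. The last condition in \eqref{eq:sym} defines a real form of the space of $L^2$ functions of this type, so the $\psi_n$ are an orthonormal basis of that complex space.

The operator $P$ maps pairs of types $(0,0),(1,0)$ to pairs of types $(0,1),(1,1)$. Between these spaces $\db$ is onto and has a one-dimensional kernel, so $P$ has index $1$. Fix a unit vector $u\in\ker P$ of types $(0,0),(1,0)$. By the proof of Lemma \ref{lem:reg}, $u$ is continuous and $\|u\|_\infty\le C/h$.

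The map $\cE v(x)=(v_2(-x),-v_1(-x))$ satisfies $\cE^2=-1$ and $P\cE=-\cE P$. Hence $w=u\wedge\cE u$ is constant. The matrix $\mathsf U=(u,\cE u)$ has determinant $w$, and $(P-z)\mathsf U=\mathsf U(\db-z)$. Therefore
\begin{equation}\label{eq:w}
t_1(P-z)\ge ch^2|w|\dist(z,h\Gamma^*),\qquad z\in\C .
\end{equation}

Let $\sigma_\Lambda$ be the sigma function of $\Lambda$. By Legendre's relation we can choose $\alpha$ and $x_S$ so that $\Theta(x)=e^{\alpha x}\sigma_\Lambda(x)/\sigma_\Lambda(x-x_S)$ satisfies $\Theta(x+a)=\chi(a)\Theta(x)$. Since $\chi\ne1$, Liouville's theorem gives $x_S\notin\Lambda$. The elliptic function $\Theta(\omega x)/\Theta(x)$ has at most one simple pole per cell, so it equals its value $\omega$ at $0$. Thus $\Theta$ has type $(1,1)$, and $a_S:=\omega x_S-x_S\in\Lambda$. The simple pole at $x_S$ forces $\chi(a_S)=\bar\omega$. So for $g$ of type $(l,l')$,
\begin{equation}\label{eq:loc}
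g(\pm x_S+\omega y)=\omega^{l'\pm l}g(\pm x_S+y).
\end{equation}
In particular $u_2(\pm x_S)=0$, and $|w|=|u(x_S)|\,|u(-x_S)|$.

\subsection{A small Wronskian is unlikely}
\begin{prop}\label{prop:sym}
If $|w|\le t^2$ and $t\le ch^7$ with $c$ small enough, then $\fm(P)\ge ch^8/t$.
\end{prop}
\begin{proof}
1. Choose $p\in\{x_S,-x_S\}$ with $|u(p)|\le t$. Put $n_p=1$ if $p=x_S$ and $n_p=2$ otherwise, and let $\mathsf R=\operatorname{diag}(1,\omega^{n_p})$. By \eqref{eq:loc},
\[
u(p+\omega y)=\mathsf Ru(p+y),\qquad W(p+\omega y)=\omega\mathsf RW(p+y)\mathsf R^{-1}.
\]
Let $r$ be a small constant times $h$. On $B(0,r)$ the equation
\[
\mathsf V(y)=1-\frac{i}{2\pi h}\int_{B(0,r)}\frac{W(p+y')\mathsf V(y')}{y-y'}\,dy'
\]
has, by contraction, a unique bounded matrix solution, and $|\mathsf V-1|\le1/2$. It satisfies $(\db+W(p+\cdot))\mathsf V=0$ and, by uniqueness, $\mathsf V(\omega y)=\mathsf R\mathsf V(y)\mathsf R^{-1}$.

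Thus $\xi(y)=\mathsf V(y)^{-1}u(p+y)$ is holomorphic and $\xi(\omega y)=\mathsf R\xi(y)$. In particular $\xi-\xi(0)$ vanishes to order at least $n_p$. By the choice of $p$ and the Schwarz lemma,
\[
|\xi(0)|\le2t,\qquad|\xi(y)-\xi(0)|\le Ch^{-1}|y/r|^{n_p}.
\]
Define $\hat u(p+y)=u(p+y)-\vartheta(y/r)\mathsf V(y)\xi(0)$ for $|y|<r$. Extend this to the $\Lambda$-translates of $B(p,r)$ by the translation rule of $u$, and put $\hat u=u$ elsewhere. Then $\hat u$ has the same types as $u$. Moreover $|P\hat u|\le Ct$, and $P\hat u$ vanishes within distance $r/2$ of $p+\Lambda$.

2. If $p=x_S$, let $\phi=\tilde\phi=\Theta$. If $p=-x_S$, let $\phi(x)=\Theta(-x)/\Theta(x)$ and $\tilde\phi(x)=\Theta(-x)^2$. In both cases:
\begin{itemize}
\item the poles of $\phi$ and $\tilde\phi$ lie in $p+\Lambda$ and have order at most $n_p$;
\item their types are $(1,l')$ and $(1,2-l')$ for some $l'$;
\item $\tilde\phi/\phi$ is even, and the zeros of $\phi\tilde\phi$ have order at most $2$.
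\end{itemize}
Near $p$, the functions $\phi\hat u$ and $\tilde\phi\hat u$ equal $\mathsf V$ times holomorphic vectors, so $P$ annihilates them there. Put
\[
v^\pm=\tfrac12(1\mp i\cE)(\phi\hat u),\qquad\tilde v^\pm=\tfrac12(1\mp i\cE)(\tilde\phi\hat u)=(\tilde\phi/\phi)\,v^\pm .
\]
These four functions are bounded by $Ch^{-3}$, and their images under $P$ are bounded by $Ch^{-2}t$.

Since $\phi\hat u=v^++v^-$, we have $|\phi\tilde\phi||\hat u|^2\le2\sum_\pm|v^\pm||\tilde v^\pm|$. Remove from $X$ the discs of radius $r$ around the points of $\{0,\pm x_S\}+\Lambda$. On the remaining set $\hat u=u$ and $|\phi\tilde\phi|\ge ch^2$. For $r/h$ small, this set carries half of $\int|u|^2$. So for one of the signs, which we now omit, $S=S(v,\tilde v)=(a,b_1,b_2)$ satisfies
\[
\|S\|\ge ch^2,\qquad\|\cD S\|\le Ch^{-5}t .
\]

3. The second components of $v$ and $\tilde v$ have types $(2,l')$ and $(2,2-l')$. Hence $\bar b_2$ has type $(-1,1)$ and lies in the closed complex span of the $\psi_n$. Since $v$ and $\tilde v$ are eigenvectors of $\cE$ with the same eigenvalue $\pm i$, we have $b_1(-x)=-b_2(x)$. Consequently
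\[
\int W_{\psi_n}v\wedge\tilde v=2\int\psi_nb_2,\qquad[S]^2=2\sum_{\mu_n\le L_0}\Big|\int\psi_nb_2\Big|^2 .
\]
As in \eqref{eq:pair}, $[S]\le t\,\fm(P)\|v\|_P\|\tilde v\|_P\le Ch^{-6}t\,\fm(P)$. The vectors $v$ and $\tilde v$ are pointwise parallel, so Lemma \ref{lem:obs}(i) gives $h^2\le Ct(h^{-6}\fm(P)+h^{-5})$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The statement is trivial unless $t\le ch^7$. By Corollary \ref{cor:prob}, the event $\{\fm(P)\ge ch^8/t,\ \|U\|_\infty\le M\}$ has probability at most $Ch^{-12}\delta^{-1}t\log(1/t)$. Outside this event, $\|U\|_\infty\le M$ implies $|w|>t^2$ by Proposition \ref{prop:sym}. Now use \eqref{eq:w}.
\end{proof}

\end{document}
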